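# Deformations of standard determinantal rings from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kleppe's theorems on the dimension of the locus of standard determinantal algebras and on the smoothness of the graded Hilbert scheme along it. The artinian case is included. The proof rests on one four-term exact sequence and on Cramer's rule over the dual numbers. We also weaken the hypotheses and correct one clause of the original statement.

## 1. Results

Let $k$ be an algebraically closed field of any characteristic, $R=k[x_0,\dots,x_n]$ and $\mathfrak m=(x_0,\dots,x_n)$. Fix $t\ge1$, $c\ge2$, and integers $b_1\le\dots\le b_t$ and $a_0\le\dots\le a_{t+c-2}$. Put
$$F=\bigoplus_i R(-b_i),\qquad G=\bigoplus_j R(-a_j),\qquad V=\operatorname{Hom}(G,F)_0 .$$
Let $U\subset V$ be the set of matrices whose ideal of maximal minors has height $c$. Fix $\psi\in U$, and put
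$$I=I_t(\psi),\qquad A=R/I,\qquad M=\operatorname{coker}\psi,\qquad J=I_{t-1}(\psi).$$

Let $\mathcal H=\operatorname{GradAlg}(H_A)$ be the scheme parametrizing graded quotients of $R$ with the Hilbert function of $A$ [HS, K18]. Its tangent space at $A$ is $T=\operatorname{Hom}_R(I,A)_0$. Taking maximal minors defines a morphism $\pi:U\to\mathcal H$, whose image is the determinantal locus $W=W_s(\underline b;\underline a)$. Write $d\pi:V\to T$ for its differential at $\psi$. Set
$$e_i=\dim\operatorname{Ext}^i_A(M,M)_0,\qquad \lambda=1+\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i},\qquad s=\dim A-\dim R/J,$$
with $s=\infty$ if $J=R$.

**Theorem.** *In (a) and (b), assume $\operatorname{End}(M)_0=k$.*

**(a)** *We have $\lambda-e_1\le\dim W\le\lambda$. If $e_1=0$, then $\dim W=\lambda$ and*
$$\dim_A\mathcal H-\dim W\ \le\ \dim T-\lambda\ \le\ e_2 .$$
*The first of these two inequalities is an equality if and only if $\mathcal H$ is smooth at $A$.*

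**(b)** *Suppose $e_2=0$ or, more generally, that $d\pi$ is surjective. Then:*

1. *$\mathcal H$ is smooth at $A$, and $\overline W$ is an irreducible component of dimension $\lambda-e_1$.*
2. *$\pi$ is smooth at $\psi$. Every graded deformation of $R\to A$ over a henselian local $k$-algebra with residue field $k$ (for example, an artinian one) is defined by the maximal minors of a lift of $\psi$.*
3. *The morphism of graded deformation functors $\operatorname{Def}_{M/R}\to\operatorname{Def}_{A/R}$ given by the Fitting ideal is smooth. The functor $\operatorname{Def}_{M/A}$ of deformations of $M$ as an $A$-module is pro-represented by a power series ring in $e_1$ variables.*

**(c)** *If the last $c-2$ columns of $\psi$ have entries in $\mathfrak m$, then $\lambda=\lambda_c+K_3+\dots+K_c$. These are the numbers of Kleppe and Miró-Roig, recalled in §4.*

**(d)** *If $s\ge1$, then $\operatorname{End}M=A$. If $s\ge2$, then $e_1=0$. If $s\ge3$, then $e_2=0$. A general $\psi\in U$ has $s\ge\min(\dim A,c+1)$.*

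### Previous results

Ellingsrud [El] treated $c=2$. Many cases of higher codimension were settled in [KMMNP, KM05] by deleting columns. Under numerical conditions on the degrees, Kleppe [K14] and Faenzi–Fania [FF] proved that $\dim W=\lambda$ when $\dim A\ge2$, and that $\overline W$ is a generically smooth component when $\dim A\ge3$. The later monograph [KM23] reviews the subject and goes on to non-maximal minors.

The results valid in every dimension are the main theorems of [K18], namely Theorems 4.1, 4.6 and 4.8. I know of no other proof of them. The Theorem above contains all three, subject to the correction below. The translation is as follows.

- Kleppe sometimes uses the kernel of $\operatorname{Ext}^2_A(M,M)_0\to\operatorname{Ext}^2_R(M,M)_0$. Lemma 1 shows that this map is zero, so its kernel has dimension $e_2$.
- The tangent map of $\operatorname{Def}_{M/R}\to\operatorname{Def}_{A/R}$ has the same image as $d\pi$.
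- The proviso in (c) is that of [K18, Remark 2.6].
- If $\mathcal B$ is $\psi$ with one column deleted, then $I_{t-1}(\mathcal B)\subset J$. So (d) covers all his sufficient conditions, including those for general matrices.

**A correction.** In [K18, Definition 2.9], "every deformation comes from deforming the matrix" refers to all local base rings essentially of finite type. Read literally, that conclusion is false, as §7 shows. We prove it over henselian rings, which include the artinian rings used in the definition in [KM23]. Over an arbitrary local base with residue field $k$, we prove it after an étale extension.

### What is new

The proof in [K18] starts from a change-of-rings spectral sequence and identifies an edge map by reduction to Ile's trace formula for square matrices [Il]. It then compares deformation functors by induction over artinian rings and algebraizes their universal families. Here Lemma 1 and a dimension count replace all these steps. The statements about functors become consequences. We use no flags of determinantal rings and no Bertini theorem. We also do not need the projective bundle cohomology and class group arguments of [FF], which concern general matrices with $\dim A\ge2$.

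There are two further gains. Part (d) needs no numerical conditions on the degrees. Also, the hypothesis $\operatorname{End}(M)_0=k$ always holds. This is proved in §6, which is not needed for Kleppe's theorems.

Some ideas are borrowed. Sequence (2) below is in [K14]. Bounding $\dim W$ through the action of $\operatorname{Aut}F\times\operatorname{Aut}G$ goes back to [KMMNP, KM05]. The count in §4 follows [FF]. The Cohen–Macaulayness of the module $D$ in §5 was proved in [K14] by an explicit mapping cone, and we give a shorter argument.

## 2. The key lemma

We use the following classical facts [Ei, §20.2 and Appendix A2.6].

**Cramer's rule.** Over any ring, the maximal minors of a map $G\to F$ as above annihilate its cokernel.

**Resolutions.** If $\operatorname{ht}I\ge c$, the Eagon–Northcott and Buchsbaum–Rim complexes are free resolutions of length $c$ of $A$ and $M$. Thus both modules are Cohen–Macaulay, and their Hilbert functions depend only on the degrees. The kernel of $\psi$ is generated by the Cramer relations among $t+1$ columns. Their coefficients are maximal minors, so
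$$\ker\psi\subset IG .$$

**Duality.** With $\ell=\sum a_j-\sum b_i$, dualizing these complexes gives
$$\operatorname{Ext}^c_R(A,R)=(\operatorname{Sym}_A^{c-1}M)(\ell),\qquad \operatorname{Ext}^c_R(M,R)=(\operatorname{Sym}_A^{c-2}M)(\ell).$$
The canonical module of $A$ is faithful and $c\ge2$. So $M$ is faithful, that is, $A\subset\operatorname{End}M$ (see also [BE]).

The set $U$ is open in $V$, by semicontinuity of dimension. It is reduced, and the Hilbert function of $R/I_t$ is constant on it. Hence the universal maximal minors define a flat family over $U$. This family gives the morphism $\pi$.

**Lemma 1.** *Put $E=\operatorname{Ext}^1_R(M,M)$. There are exact sequences*
$$0\to I\otimes_RM\xrightarrow{\ \iota\ }G/IG\to F/IF\to M\to0,\tag{1}$$
$$0\to\operatorname{End}M\to\operatorname{Hom}(F,M)\to\operatorname{Hom}(G,M)\to E\to0,\tag{2}$$
$$0\to\operatorname{Ext}^1_A(M,M)\to E\xrightarrow{\ \delta\ }\operatorname{Hom}(I,\operatorname{End}M)\to\operatorname{Ext}^2_A(M,M)\to0.\tag{3}$$
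*The natural map $\operatorname{Ext}^2_A(M,M)\to\operatorname{Ext}^2_R(M,M)$ is zero. For $\eta\in V$ with class $[\eta]\in E_0$, we have*
$$\delta[\eta]=d\pi(\eta)\ \in\ T\subset\operatorname{Hom}(I,\operatorname{End}M)_0 .\tag{4}$$

*Proof.* Let $N=\operatorname{im}\psi$. Since $\ker\psi\subset IG$, we have $N/IN=G/IG$. Since $IF\subset N$, the kernel of $N/IN\to F/IF$ is $IF/IN=I\otimes M$. This gives (1), with
$$\iota(f\otimes\bar x)=\bar y\quad\text{whenever }\psi y=fx .$$
We also get $\operatorname{Hom}(N,M)=\operatorname{Hom}(G,M)$. So applying $\operatorname{Hom}(-,M)$ to $0\to N\to F\to M\to0$ gives (2).

Sequence (1) is the start of an $A$-free resolution of $M$, with second syzygy $I\otimes M$. Let
$$\delta:E\to\operatorname{Hom}(I\otimes M,M)=\operatorname{Hom}(I,\operatorname{End}M)$$
be restriction along $\iota$. By the definition of Ext, its kernel and cokernel are as in (3). The natural map on $\operatorname{Ext}^2$ is induced by the map of second syzygies $\ker\psi\to\ker(\psi\otimes A)$. This is zero because $\ker\psi\subset IG$.

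For (4), work over $k[\epsilon]/(\epsilon^2)$. Given $f\in I$, choose $f+\epsilon f'\in I_t(\psi+\epsilon\eta)$. By the usual description of the tangent space $T$, we have $d\pi(\eta)(f)=f'\bmod I$. For $x\in F$, Cramer's rule gives $y,y'\in G$ with
$$(f+\epsilon f')x=(\psi+\epsilon\eta)(y+\epsilon y').$$
Thus $fx=\psi y$ and $f'x=\eta y+\psi y'$. Hence $\delta[\eta](f\otimes\bar x)=\overline{\eta y}=f'\bar x$. ∎

## 3. Proof of (a) and (b)

By (2) and $\operatorname{End}(M)_0=k$, we have $\dim E_0=\lambda$. Since $F$ and $G$ are free, (2) also shows that $V\to E_0$ is onto, with kernel
$$\{\alpha\psi+\psi\beta:\ \alpha\in\operatorname{End}(F)_0,\ \beta\in\operatorname{End}(G)_0\}.$$
So (3) and (4) give
$$\operatorname{rank}d\pi=\lambda-e_1,\qquad \dim T\le\lambda-e_1+e_2 .$$

The fibre of $\pi$ through $\psi$ has tangent space $\ker d\pi$. Its dimension at $\psi$ is at least $\dim V-\dim W$. Hence $\operatorname{rank}d\pi\le\dim W$, and we obtain
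$$\lambda-e_1=\operatorname{rank}d\pi\ \le\ \dim W\ \le\ \dim_A\mathcal H\ \le\ \dim T\ \le\ \lambda-e_1+e_2.\tag{5}$$

Let $L\subset V$ be a complement to the kernel of $V\to E_0$, so that $\dim L=\lambda$. The map
$$\operatorname{Aut}F\times\operatorname{Aut}G\times L\to V,\qquad(g,h,\eta)\mapsto g(\psi+\eta)h,$$
has surjective differential at $(1,1,0)$, so it is dominant. The automorphisms $g,h$ do not change the ideal of maximal minors. Therefore $\pi(U\cap(\psi+L))$ is dense in $W$, and $\dim W\le\lambda$.

Together with (5), this proves (a), since smoothness at $A$ means $\dim_A\mathcal H=\dim T$.

**Proof of (b1).** If $e_2=0$, then (5) shows that $d\pi$ is onto. Whenever $d\pi$ is onto, (5) gives
$$\lambda-e_1=\dim W=\dim_A\mathcal H=\dim T.$$
As $W$ is irreducible, this is (b1).

**Proof of (b2).** Now $U$ and $\mathcal H$ are smooth at $\psi$ and $A$, and $d\pi$ is onto. So $\pi$ is smooth at $\psi$. A deformation over a local ring $S$ with residue field $k$ is a morphism $\operatorname{Spec}S\to\mathcal H$ sending the closed point to $A$. Smooth morphisms have étale-local sections through any rational point. So this morphism lifts to $U$, through $\psi$, after a local étale extension of $S$. If $S$ is henselian, it lifts over $S$ itself [EGA, 18.5.17].

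**Proof of (b3).** Let $S$ be artinian. Every lift $\psi_S$ of $\psi$ has flat cokernel $M_S$, because the Cramer relations lift. Conversely, every deformation of $M$ is presented by some $\psi_S$.

Suppose we are given a surjection $S'\to S$, a deformation $M_S=\operatorname{coker}\psi_S$, and a lift $A_{S'}$ of $A_S=(R\otimes S)/I_t(\psi_S)$. Smoothness of $\pi$ gives a lift $\psi_{S'}$ of $\psi_S$ whose minors define $A_{S'}$. Its cokernel lifts $M_S$. So $\operatorname{Def}_{M/R}\to\operatorname{Def}_{A/R}$ is smooth.

The natural map $A_S\to\operatorname{Hom}_R(F,M_S)$ of flat $S$-modules is injective modulo the maximal ideal of $S$, hence injective. Thus $\operatorname{ann}M_S=I_t(\psi_S)$. So $I$ kills $M_S$ exactly when $I\otimes S\subset I_t(\psi_S)$, and comparing lengths in each degree then forces equality.

Therefore $\operatorname{Def}_{M/A}$ is the fibre of our smooth morphism over the trivial deformation. It is smooth, with tangent space $(\ker\delta)_0$ of dimension $e_1$. Since $\operatorname{End}(M)_0=k$, induction on length gives $\operatorname{End}(M_S)_0=S$. So automorphisms lift, and Schlessinger's criterion [Sc] gives pro-representability. ∎

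## 4. The closed formula: proof of (c)

Put $r(v)=\dim R_v$. Consider pairs $(P,Q)$, where $P$ is a set of column indices, $Q$ is a multiset of row indices, and $|P|=t+1+|Q|$. Put
$$d(P,Q)=\sum_{j\in P}a_j-\sum_{i=1}^tb_i-\sum_{i\in Q}b_i .$$
The numbers in (c) are
$$\lambda_c=1+\sum_{i,j}\big(r(a_j-b_i)+r(b_i-a_j)\big)-\sum_{j,j'}r(a_j-a_{j'})-\sum_{i,i'}r(b_i-b_{i'}),$$
$$K_m=\sum_{\max P<t+m-2}(-1)^{|Q|}\,r\big(a_{t+m-2}-d(P,Q)\big).$$
In [K18, Proposition 2.4], the same sum $K_m$ is indexed by the complement of $P$ in $\{0,\dots,t+m-3\}$.

**Reduction to minimal matrices.** If entry $(i,j)$ of $\psi$ is a unit, then $a_j=b_i$, and row and column operations split it off. This changes none of $M$, $I$, $J$, $\lambda$, $\lambda_c$.

Under the hypothesis of (c) we have $j\le t$, and the hypothesis is preserved. In $K_m$, each term $(P,Q)$ with $j\notin P$ cancels the term obtained by adding $j$ to $P$ and one copy of $i$ to $Q$. The remaining terms have $j\in P$ and $i\notin Q$, and they give $K_m$ for the smaller matrix. So we may assume that $\psi$ is minimal, meaning that all its entries lie in $\mathfrak m$.

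For minimal $\psi$ we have
$$a_{i-1}>b_i\qquad(1\le i\le t).\tag{6}$$
Otherwise the last $t-i+1$ rows vanish in the first $i$ columns. Their maximal minors then generate a proper ideal of height at most $c-1$. By Laplace expansion this ideal contains $I$, a contradiction.

**The count.** The pairs $(P,Q)$ index a basis of the Buchsbaum–Rim complex beyond $G$. The pair $(P,Q)$ has homological degree $|Q|+2$ and internal degree $d(P,Q)$. Hence
$$\dim M_v=\sum_ir(v-b_i)-\sum_jr(v-a_j)+\sum_{P,Q}(-1)^{|Q|}r\big(v-d(P,Q)\big).$$
Substitute this into the definition of $\lambda$. The first two sums and the constant $1$ give $\lambda_c$.

In $d(P,Q)$, match the $t$ smallest elements of $P$ with $b_1,\dots,b_t$, and the next $|Q|$ elements with $Q$. Then (6) gives
$$d(P,Q)>a_{\max P}>b_t .$$
So $(P,Q)$ contributes nothing for $v=b_i$. It contributes for $v=a_j$ only if $j>\max P\ge t$. The total contribution for $j=t+m-2$ is $K_m$, where $3\le m\le c$. ∎

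## 5. Sufficient conditions: proof of (d)

**The module $D=\operatorname{Hom}(F,M)/A$ is maximal Cohen–Macaulay or zero.** Choose a linear system of parameters $\mathbf x$ of $A$, and put $\bar R=R/(\mathbf x)$. Over the polynomial ring $\bar R$, the maximal minors of $\psi$ still have height $c$. By faithfulness, $A\to\operatorname{Hom}(F,M)$ therefore stays injective modulo $\mathbf x$. Since $\mathbf x$ is $M$-regular, this gives $\operatorname{Tor}_1^R(D,\bar R)=0$. So $\mathbf x$ is $D$-regular.

**Vanishing.** It follows that the local cohomology $H^i_J$ vanishes on $A$, $M$ and $D$ for $i<s$. Outside $V(J)$, the module $M$ is locally cyclic and faithful, hence invertible over $A$. So $\operatorname{End}(M)/A$ and the modules $\operatorname{Ext}^i_A(M,M)$, $i>0$, are $J$-torsion.

If $s\ge1$, then $\operatorname{End}(M)/A\subset H^0_J(D)=0$. Sequence (2) becomes
$$0\to D\to\operatorname{Hom}(G,M)\to E\to0,$$
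so $H^i_J(E)=0$ for $i<s-1$.

If $s\ge2$, then $\operatorname{Ext}^1_A(M,M)\subset H_J^0(E)=0$. Sequence (3) becomes
$$0\to E\to\operatorname{Hom}(I,A)\to\operatorname{Ext}^2_A(M,M)\to0 .$$
The middle term has no $J$-torsion. So $\operatorname{Ext}^2_A(M,M)$ embeds in $H^1_J(E)$, which is zero if $s\ge3$.

**General matrices.** A lower bound on $s$ is an open condition, so one matrix satisfying it suffices. After splitting off units as in §4, we may assume (6).

Fix $p\in k^{n+1}\setminus\{0\}$. Evaluation at $p$ maps $V$ linearly onto the space of scalar matrices with zeros wherever $a_j<b_i$. By (6), row $i$ has at least $t+c-i$ free entries.

A matrix of rank at most $t-2$ has two rows $i<i'$, each lying in the span of the rows below it. These spans have dimension at most $t-i-1$ and $t-i'$ respectively. Choosing the rows from the bottom up, we see that such matrices have codimension at least $(c+1)+c$.

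So the pairs $(\psi,p)$ with $\operatorname{rank}\psi(p)\le t-2$ have codimension at least $2c+1$ in $V\times(k^{n+1}\setminus\{0\})$. For general $\psi$ we get $\operatorname{ht}J\ge\min(n+1,2c+1)$, that is, $s\ge\min(\dim A,c+1)$. ∎

This completes the proof of the Theorem.

## 6. The endomorphism hypothesis is automatic

**Proposition 2.** *For every $\psi\in U$, we have $\operatorname{End}(M)_0=k$.*

*Proof.* We may assume that $\psi$ is minimal and $t\ge2$. Let $m_1,\dots,m_t$ be the generators of $M$, and put $M^{(i)}=M/(m_1,\dots,m_{i-1})$. An endomorphism of degree zero has an eigenvector in $M_{b_1}$. After subtracting a scalar and changing basis, it kills $m_1$. So it suffices to prove
$$\operatorname{Hom}(M^{(2)},M)_{\le0}=0 .$$

Let $x$ be a linear form regular on $A$ and $M$. The reduction of this Hom module modulo $x$ embeds in the corresponding Hom module over $R/(x)$. By Nakayama's lemma, we may therefore assume $\dim A=0$, so that $\dim R=c$. Put $\sigma=\ell-c$.

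We first show that
$$M^{(i)}_v=0\qquad\text{for } i\ge2\text{ and }v\ge\sigma-(c-2)b_i .\tag{7}$$
This is a standard regularity argument, as in [GLP]. Let $C$ be the Buchsbaum–Rim complex of the last $t-i+1$ rows of $\psi$. These rows define a surjection away from $\mathfrak m$, so $C$ has homology of finite length. Free modules have local cohomology only in cohomological degree $c$. Hence
$$M^{(i)}=H_0(C)\cong H_c\big(H^c_{\mathfrak m}(C)\big).$$
By (6), the generators of $C_c$ have degree at most
$$\sum_{j\ge i-1}a_j-\sum_{l\ge i}b_l-(c-2)b_i\ <\ \ell-(c-2)b_i .$$
Since $H^c_{\mathfrak m}(R)$ vanishes above degree $-c$, this proves (7).

Write $^\vee$ for the graded $k$-dual. By local duality and §2, $M^\vee=\operatorname{Ext}^c_R(M,R)(-c)$ is a quotient of $M^{\otimes(c-2)}(\sigma)$. Also $\operatorname{Hom}(M^{(2)},M)=(M^{(2)}\otimes M^\vee)^\vee$. So it remains to show that $M^{(2)}\otimes M^{\otimes(c-2)}$ vanishes in degrees $\ge\sigma$.

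Take an element $f\,m_{i_1}\otimes\dots\otimes m_{i_{c-1}}$ of degree at least $\sigma$, where $f$ is a form. It is zero if $i_1=1$. Otherwise let $i\ge2$ be its largest index. Then $\deg(fm_i)\ge\sigma-(c-2)b_i$, so $fm_i\in(m_1,\dots,m_{i-1})$ by (7). The element is thus a sum of elements of the same kind and degree with smaller index sum. By induction on that sum, it is zero. ∎

## 7. Why the base ring must be restricted

We show that (b2) fails for general local bases essentially of finite type, even when $e_1=e_2=0$. The obstruction is the classical one of a conic without rational points. Compare [II] for plane curves.

Let $\operatorname{char}k\ne2$, and put
$$S=k[u,v]_{(u-1,v-1)},\qquad B=S[x,y,z]/(z^2-ux^2-vy^2),\qquad A_S=\bigoplus_{d\ge0}B_{2d}.$$
Then $A_S$ is a flat graded quotient of $S[x_0,\dots,x_4]$. Its closed fibre $A$ is the coordinate ring of a rational normal quartic, which is defined by a $2\times4$ matrix of linear forms.

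Here $s=2$, so $\operatorname{End}M=A$ and $e_1=0$. Also $\lambda=1+4\cdot6-2\cdot2=21$. The normal bundle of the quartic is globally generated, of rank $3$ and degree $18$ on $\mathbb P^1$. So it has $21$ independent sections, and $\dim T\le21$. Now (3) gives $e_2=0$. Thus the hypotheses of [K18, Theorems 4.6 and 4.8] hold.

Suppose $A_S$ were defined by the minors of a $2\times4$ matrix of linear forms over $S$. The four entries of its first row have a common zero in $\mathbb P^4(k(u,v))$, and all the minors vanish there. So $z^2=ux^2+vy^2$ would have a nonzero solution in $k[u,v]$. This is impossible: the leading monomials of its nonzero terms have different exponent vectors modulo $2$, so they cannot cancel.

The step that fails in the proof of [K18, Theorem 4.8] is the inference that a local homomorphism inducing an isomorphism on completions is itself an isomorphism. The conclusions on dimension, smoothness, components and deformation functors are unaffected, as §§2–5 show.
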